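\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}\quad #2\par\smallskip}

\begin{document}

\title{On the angles of geodesic triangles in Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every triple of numbers in $(0,\pi)$ is the triple of angles of a geodesic triangle in a given Teichm\"uller space if and only if the space has complex dimension at least three. In finite dimension at least three, the side lengths can be prescribed as well, provided that the triangle inequalities hold with a large enough margin. In dimension two, every triple whose smallest member is less than $\pi/3$ occurs, but the three angles cannot all be close to $\pi$. In particular, Yao's conjecture that the sum of the angles is less than $\pi$ fails in every finite dimension greater than one.
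\end{abstract}

\maketitle

\section{Introduction}

In complex dimension greater than one the Teichm\"uller metric is not Riemannian, so angles have to be extracted from the distance function. Yao [Ya] did this by comparison with Euclidean isosceles triangles. He proved that the resulting angle exists in a finite dimensional Teichm\"uller space, and conjectured that the angles of a geodesic triangle there add up to less than $\pi$. This holds in dimension one, where the space is a hyperbolic plane.

Angles in infinite dimensional spaces were studied by Li--Qi [LQ]. Answering a question of theirs, Fan--Jiang [FJ] found triangles in the universal Teichm\"uller space with angle sum less than, equal to, and greater than $\pi$. Hu--Shen [HS, Theorem 5.1] proved that every infinite dimensional Teichm\"uller space contains equilateral triangles of any size with any three given angles. They bend the sides while keeping the vertices fixed. This is impossible in finite dimension, where geodesics are unique, and they left that case open [HS, Remark 1]. We know of no later work that decides it.

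The purpose of this paper is to determine in which Teichm\"uller spaces the angles of a triangle can be prescribed freely. We show that in every finite dimension at least three one can prescribe any three angles in $(0,\pi)$, together with any three side lengths which satisfy the triangle inequalities with a large margin (Theorem 4.1). In particular, equilateral triangles with these angles exist in all sufficiently large sizes, and the angle sum takes every value in $(0,3\pi)$. A lower bound on the size is necessary (Lemma 5.1), and the bound on the dimension is sharp: in dimension two the angles cannot all be close to $\pi$ (Theorem 5.1). Yao's conjecture nevertheless fails in dimension two as well (Theorem 4.2). For completeness, we also extend the theorem of Hu--Shen to unequal sides in infinite dimension (Proposition 4.1).

Our triangles lie in the region where a whole pants decomposition is short. Minsky [Mi2] showed that this region looks like a product of hyperbolic planes up to an additive error. Such an estimate does not control angles, so we first prove an asymptotically exact formula for the tangent vectors of geodesics. The underlying distinction between flat and expanding annuli is due to Minsky [Mi1], and was applied to geodesics by Rafi [Ra1], [Ra2]. Degenerating families of geodesics were also used by Fortier Bourque--Rafi [FR] to find non-convex balls. The obstruction in dimension two uses estimates of Rafi [Ra2] and Lenzhen--Rafi [LR].

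\section{Preliminaries}

In this section we fix notation. We refer to [Ga] and [GL] for the standard facts.

Except in Proposition 4.1 and Corollary 5.1, $R$ is a hyperbolic Riemann surface of genus $g$ with $p$ punctures. Its Teichm\"uller space $T(R)$ has complex dimension $N=3g-3+p$, and $d$ is the Teichm\"uller distance. For $X\in T(R)$, let $Q(X)$ be the space of integrable holomorphic quadratic differentials, with the $L^1$ norm. The tangent vector given by a Beltrami differential $\nu$ has norm
$$H_X(\nu)=\sup\Big\{\Big|\iint_X\nu\phi\Big| : \phi\in Q(X),\ \|\phi\|=1\Big\}.$$
For $A\ne B$, the Teichm\"uller map from $A$ to $B$ has Beltrami coefficient $k\,u_{AB}$, where $k=\tanh d(A,B)$ and $u_{AB}=|\phi|/\phi$ with $\phi\in Q(A)$. We call $\phi$ the initial differential of the geodesic segment $AB$. The point at time $t$ on $AB$ is obtained by scaling the horizontal direction of $\phi$ by $e^t$ and the vertical direction by $e^{-t}$.

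Let $B_t$ and $C_t$ be the points at time $t$ on $AB$ and $AC$. The angle $\theta\in[0,\pi]$ between these segments is defined by $2\sin(\theta/2)=\lim_{t\to0_+}d(B_t,C_t)/t$. We call $s=2\sin(\theta/2)$ the \emph{chord} at $A$. By [Ya] and [HS, Corollary 4.1],
\begin{equation}\label{chord}
s=H_A(u_{AB}-u_{AC}).
\end{equation}
The unit initial differential $\phi$ depends continuously on $(A,B)$, and $u_{AB}$ represents the only unit tangent vector whose pairing with $\phi$ is $1$. Since the Finsler structure is continuous, $s$ is continuous in $(A,B,C)$. Moreover, $s$ is $0$ or $2$ exactly when the two unit initial differentials are equal or opposite. Thus three points span a nondegenerate triangle exactly when the angles lie in $(0,\pi)$.

By a \emph{curve} we mean a homotopy class of essential, nonperipheral simple closed curves. Two curves \emph{cross} if their intersection number $\iota$ is positive. Let $\alpha$ be a curve of hyperbolic length $\pi/M$ on $X$. We identify the universal cover of $X$ with the strip $\{\zeta=x+iy:0<y<M\}$ in such a way that $\alpha$ acts by $\zeta\mapsto\zeta+1$. By the collar lemma, the \emph{collar} $\{1\le y\le M-1\}/\mathbb Z$ embeds in $X$, and disjoint curves have disjoint collars. Fix, by means of the marking, a lift of a reference curve which crosses the strip. It has endpoints $\zeta_0\in\mathbb R$ and $\zeta_1\in\mathbb R+iM$, and we set
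$$\tau_\alpha(X)=\zeta_1-\zeta_0,\qquad\text{so that}\quad \Im\tau_\alpha(X)=M.$$
Another reference curve changes $\tau_\alpha$ by a real constant and an error of at most $2$.

A $K$-quasiconformal map $X\to X'$ which respects the markings lifts to a map $f$ between the strips. This lift commutes with $\zeta\mapsto\zeta+1$ and respects $\zeta_0$ and $\zeta_1$, and the heights satisfy $M'\le KM$. Repeated reflection extends $f$ to the plane, so the compactness of normalized $K$-quasiconformal maps gives
\begin{equation}\label{osc}
|f(\zeta+w)-f(\zeta)|\le C(K)\qquad(|w|\le1).
\end{equation}

For a Beltrami differential $\nu$ on $X$, lifted to the strip, put
$$\langle\nu\rangle_\alpha=\frac1M\int_0^M\!\!\int_0^1\nu\,dx\,dy.$$
Let $\Theta_\alpha\in Q(X)$ be the push-forward of $d\zeta^2$ from the annular cover $\{0<y<M\}/\mathbb Z$. The complement of the collar in this cover has area $2$. Hence, for $M>2$,
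\begin{equation}\label{theta}
\|\Theta_\alpha\|\le M,\qquad \iint_X\nu\,\Theta_\alpha=M\langle\nu\rangle_\alpha,\qquad \|\Theta_\alpha-\mathbf 1_{\rm collar}\,d\zeta^2\|\le2.
\end{equation}

Finally, $\HH$ is the upper half plane and $\rho$ is the distance of the metric $|dz|/(2\Im z)$. On $\HH^N$ we use $\rho_N(a,b)=\max_j\rho(a_j,b_j)$.

\section{An asymptotic formula}

For $l\ge0$ and $k=\tanh l$, define $W_l$ on the closed unit disk by
$$W_l(\lambda\omega)=\frac{2k\lambda\omega}{1-k\omega},\qquad 0\le\lambda\le1,\quad|\omega|=1.$$
For $z\in\HH$, the path $t\mapsto z+i(\Im z)W_t(\omega)$ is the unit speed geodesic leaving $z$ in the direction $i\omega$. Hyperbolic disks are Euclidean disks, and $W_l$ is linear on each radius. Therefore, for $l>0$, the map $v\mapsto z+i(\Im z)W_l(v)$ is a homeomorphism of the closed unit disk onto $\{z':\rho(z,z')\le l\}$. We denote its inverse by $V_l(z,z')$. It is continuous in $(l,z,z')$, and $|V_l(z,z')|=1$ exactly when $\rho(z,z')=l$.

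A \emph{model triangle} is a triple of distinct points $a,b,c\in\HH^N$. Its side lengths are $l_1=\rho_N(b,c)$, $l_2=\rho_N(c,a)$ and $l_3=\rho_N(a,b)$. Its chord at $a$ is
\begin{equation}\label{model}
\max_j|V_{l_3}(a_j,b_j)-V_{l_2}(a_j,c_j)|,
\end{equation}
and the chords at $b$ and $c$ are defined cyclically.

Fix a pants decomposition $\alpha_1,\dots,\alpha_N$. Given $\Lambda_n\to\infty$ and real numbers $\xi_{n,j}$, we say that $X_n\in T(R)$ \emph{tends to} $z\in\HH^N$ if $(\tau_{\alpha_j}(X_n)-\xi_{n,j})/\Lambda_n\to z_j$ for every $j$.

\begin{theorem}
Suppose that $A_n,B_n,C_n$ stay at bounded distance from each other and tend to the vertices of a model triangle. Then the side lengths and the chords of $A_nB_nC_n$ converge to those of the model triangle.
\end{theorem}

The proof rests on three lemmas. In each of them $\alpha$ is a curve with $M=\Im\tau_\alpha(X)\to\infty$, and nothing is assumed about the other curves on $X$.

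\begin{lemma}
Fix $k_0<1$. Let a map $X\to X'$ respect the markings and have Beltrami coefficient $\mu$ with $|\mu|\le k_0$. Suppose that $(0,M)$ is divided into a bounded number of intervals $I$, and that there are functions $\nu_I(x)$ of period $1$ with $|\nu_I|\le k_0$ and
$$\sum_I\int_I\int_0^1|\mu-\nu_I|\,dx\,dy=o(M).$$
Then
$$\tau_\alpha(X')-\tau_\alpha(X)=i\sum_I|I|\Big(\frac1{P_I}-1\Big)+o(M),\qquad P_I=\int_0^1\frac{1+\nu_I}{1-\nu_I}\,dx.$$
\end{lemma}

\begin{proof}
The Beltrami equation for the lift $f$ can be written as $\frac{1+\mu}{1-\mu}f_y=if_x$. Over the period rectangle we have $\iint|f_y|^2\le KM'=O(M)$. By the Cauchy--Schwarz inequality, replacing $\mu$ by $\nu_I$ changes the integral of the left side over $[0,1]\times I$ by $o(M)$. The integral of the right side is $i|I|$. For $I=(y_0,y_1)$ we obtain, using \eqref{osc},
\begin{align*}
i|I|&=\int_0^1\frac{1+\nu_I}{1-\nu_I}\big(f(x+iy_1)-f(x+iy_0)\big)\,dx+o(M)\\
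&=P_I\big(f(iy_1)-f(iy_0)\big)+o(M).
\end{align*}
Since $\Re P_I\ge(1-k_0)/(1+k_0)$, we may divide by $P_I$ and sum over $I$. The lemma follows, because \eqref{osc} also gives $\tau_\alpha(X')-\tau_\alpha(X)=f(iM)-f(0)-iM+O(1)$.
\end{proof}

\begin{lemma}
Let $F(\zeta)\,d\zeta^2$ be the lift of a nonzero $\phi\in Q(X)$. Then $(0,M)$ can be divided into a bounded number of intervals $I$, with constants $a_I\ne0$ and integers $m_I$, at most one of which is zero, such that
\begin{equation}\label{mono}
F(\zeta)=a_Ie^{2\pi im_I\zeta}\big(1+O(M^{-1}+e^{-2\pi r})\big)
\end{equation}
whenever $y\in I$ and $r=\operatorname{dist}(y,\partial I)\ge r_0$. All the bounds, including $r_0$, depend only on $(g,p)$.
\end{lemma}

\begin{proof}
We use twice a consequence of the Fourier expansion. If a holomorphic function of period $1$ is bounded on a horizontal band, then at distance $r$ from the boundary it differs from its horizontal mean by $O(e^{-2\pi r})$.

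Let $F_0\,d\zeta^2$ be the lift of $\Theta_\alpha$. By \eqref{theta}, $F_0-1$ is bounded for $2\le y\le M-2$ and has mean $O(1/M)$. Hence in this band
$$F_0=1+O(M^{-1}+e^{-2\pi\min(y,M-y)}).$$
Choose $r_0\ge2$ so that $|F_0-1|<1/2$ for $r_0\le y\le M-r_0$. Divide $(0,M)$ at $r_0$, at $M-r_0$, and at the heights of the zeros of $F$ between them. There are at most $N_0=4g-4+p$ such heights. On the two end intervals \eqref{mono} is vacuous, and we put $a_I=m_I=1$. On the other intervals let $m_I$ be the winding number of $F$ along horizontal circles. By the argument principle, these winding numbers are distinct.

The function $G=F/F_0$ is the lift of $\phi/\Theta_\alpha$, which is constant or takes each value at most $N_0$ times. If $y\in I$ and $r\ge1$, the open disk of radius $1/2$ about $\zeta$ embeds in $X$, and $\log G$ is holomorphic on it. The image of $\log G$ contains no disk of radius greater than $\pi N_0$. Bloch's theorem therefore gives $G'/G=O(1)$. The horizontal mean of $G'/G$ is $2\pi im_I$, so $G'/G-2\pi im_I=O(e^{-2\pi r})$. Integrating from the middle of $I$ gives \eqref{mono}.
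\end{proof}

\begin{lemma}
If $l=d(X,X')>0$ is bounded and $v=-\langle u_{XX'}\rangle_\alpha$, then
$$\frac{\tau_\alpha(X')-\tau_\alpha(X)}{iM}=W_l(v)+o(1).$$
\end{lemma}

\begin{proof}
Apply Lemma 3.2 to the initial differential. Up to an error of $L^1$ norm $O(1)$, the function $u_{XX'}=|F|/F$ equals $-\omega_Ie^{-2\pi im_Ix}$ on $[0,1]\times I$, where $|\omega_I|=1$. Let the interval with $m_I=0$ have length $\lambda M$ and constant $\omega_I=\omega$; put $\lambda=0$ if there is no such interval. Then
\begin{equation}\label{fraction}
v=\lambda\omega+O(1/M).
\end{equation}
Now apply Lemma 3.1 to $\mu=ku_{XX'}$. If $m_I\ne0$, then $P_I=1$ by the mean value property. If $m_I=0$, then $1/P_I-1=2k\omega/(1-k\omega)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Let $M_j=\Im\tau_{\alpha_j}(A_n)$ and $M=\min_jM_j$. The collars are disjoint, so \eqref{theta} gives
$$\Big(1-\frac4M\Big)\sum_j|t_j|\le\Big\|\sum_jt_j\frac{\Theta_{\alpha_j}}{M_j}\Big\|\le\sum_j|t_j|\qquad(t_j\in\mathbb C).$$
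For large $n$ the $N$ differentials $\Theta_{\alpha_j}$ thus form a basis of $Q(A_n)$, and
\begin{equation}\label{norm}
H_{A_n}(\nu)=(1+O(1/M))\max_j|\langle\nu\rangle_{\alpha_j}|.
\end{equation}
Consider any subsequence along which $d(A_n,B_n)\to l$ and $-\langle u_{A_nB_n}\rangle_{\alpha_j}\to v_j$. Lemma 3.3 gives $b_j=a_j+i(\Im a_j)W_l(v_j)$, and in particular $l>0$. By \eqref{norm}, $\max_j|v_j|=1$. Hence $l=\rho_N(a,b)$ and $v_j=V_l(a_j,b_j)$. The same holds for each ordered pair of vertices. The chords converge by \eqref{chord} and \eqref{norm}.
\end{proof}

\section{Existence of triangles}

For $l=(l_1,l_2,l_3)$, set
$$\Delta(l)=\min(l_2+l_3-l_1,\ l_3+l_1-l_2,\ l_1+l_2-l_3).$$
Note that $l_j\ge\Delta(l)$ for each $j$. The side of length $l_j$ is always opposite the angle $\theta_j$.

\begin{theorem}
For any $\theta_1,\theta_2,\theta_3\in(0,\pi)$ there is a number $L$, depending only on these angles, with the following property. If $3\le\dim T(R)<\infty$ and $\Delta(l)\ge L$, then $T(R)$ contains infinitely many geodesic triangles, pairwise inequivalent under the modular group, with side lengths $l_1,l_2,l_3$ and angles $\theta_1,\theta_2,\theta_3$.
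\end{theorem}

\begin{theorem}
If $\dim T(R)=2$, then any $\theta_1,\theta_2,\theta_3\in(0,\pi)$ with $\min_j\theta_j<\pi/3$ are the angles of infinitely many pairwise inequivalent geodesic triangles in $T(R)$.
\end{theorem}

The following consequence disproves Yao's conjecture.

\begin{corollary}
The set of angle sums of geodesic triangles in $T(R)$ equals $(0,3\pi)$ if $3\le\dim T(R)<\infty$, and contains $(0,7\pi/3)$ if $\dim T(R)=2$.
\end{corollary}

\noindent{\it Proof of Theorems 4.1 and 4.2.}\quad Put $s_j=2\sin(\theta_j/2)\in(0,2)$.

\step{1}{Passing from the model to Teichm\"uller space}

\begin{lemma}
Consider a continuous family of model triangles parametrized by a box $\prod_{j=1}^m[x_j^-,x_j^+]$. Let $G_1,\dots,G_m$ be some of the side lengths and chords, and let $g_1,\dots,g_m$ be numbers. Suppose that $G_j<g_j$ on the face $x_j=x_j^-$ and $G_j>g_j$ on the face $x_j=x_j^+$, for every $j$. Then $T(R)$ contains infinitely many pairwise inequivalent triples of points with $G_j=g_j$ for every $j$.
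\end{lemma}

\begin{proof}
Choose $X_\Lambda\in T(R)$ on which every $\alpha_j$ has length $\pi/\Lambda$. For $z\in\HH^N$, deform $X_\Lambda$ by the Beltrami coefficient which equals $(i-z_j)/(i+z_j)$ on the $j$-th collar and vanishes elsewhere. This gives a point $X_\Lambda(z)$, continuous in $z$. For $z$ in a compact set, its distance from $X_\Lambda$ is bounded independently of $\Lambda$, and Lemma 3.1 gives, uniformly,
$$\tau_{\alpha_j}(X_\Lambda(z))=\Re\tau_{\alpha_j}(X_\Lambda)+\Lambda z_j+o(\Lambda).$$
Apply $z\mapsto X_\Lambda(z)$ to the vertices of the family. By Theorem 3.1, used along arbitrary convergent sequences of parameters, the side lengths and chords converge uniformly on the box to those of the model. So the strict inequalities on the faces hold in $T(R)$ for all large $\Lambda$. The Poincar\'e--Miranda theorem gives a parameter at which $G_j=g_j$ for all $j$. The systoles of the vertices tend to $0$ as $\Lambda\to\infty$, so infinitely many of these triples are inequivalent.
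\end{proof}

\step{2}{Three configurations in the hyperbolic plane}

An \emph{$l$-configuration} is a triple $a,b,c\in\HH$ with $\rho(b,c)\le l_1$, $\rho(c,a)\le l_2$ and $\rho(a,b)\le l_3$. Put $e_1=|V_{l_3}(a,b)-V_{l_2}(a,c)|$, and define $e_2,e_3$ cyclically. Suppose that we have $N$ such configurations, and that each of the three inequalities is an equality in at least one of them. Then they are the coordinates of a model triangle with side lengths $l_1,l_2,l_3$, whose $j$-th chord is the largest of the $N$ values of $e_j$. A constant configuration has $e_1=e_2=e_3=0$, and can be used to fill spare coordinates.

Let $z'\ne z$, and write $w=(z'-z)/(i\Im z)$ and $V_t(z,z')=\lambda\omega$. The equation $w=W_t(\lambda\omega)$ gives
\begin{equation}\label{solve}
\omega\tanh t=\frac w{w+2\lambda},\qquad\lambda(\lambda+\Re w)=\frac{|w|^2}{4\sinh^2t}.
\end{equation}
Hence, as $t\to\infty$, uniformly for bounded $w$,
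\begin{equation}\label{limit}
\lambda=\max\Big(0,\,1-\frac{\Im z'}{\Im z}\Big)+o(1),\qquad\text{and}\quad\omega=-\frac w{\bar w}+o(1)\ \text{ if }\Re w\le-\tfrac12.
\end{equation}
Set
$$f(x)=\Big|\frac{1+ix}{1-ix}-\frac{1-ix}{1+ix}\Big|=\frac{4x}{1+x^2},\qquad0\le x\le1.$$
Then $f(0)=0$, $f(1/5)<1$ and $f(1)=2$. The following configurations depend continuously on $l$ and on their other parameters. The terms $o(1)$ refer to $\Delta(l)\to\infty$ and are uniform in the parameters.

\smallskip\noindent{\it Type I.} Take a hyperbolic triangle with side lengths $l_1,l_2,l_3$. The $e_j$ are the chords of its ordinary angles, so $e_j=o(1)$ by the law of cosines.

\smallskip\noindent{\it Type II.} Fix $\sigma_0<1$ and a small $\epsilon>0$. For $0\le x\le1$ and $0\le\sigma\le\sigma_0$, take
$$a=i,\qquad b=x+i\epsilon,\qquad c=-x+i\epsilon(1-\sigma).$$
This is an $l$-configuration when all $l_j$ are large. By \eqref{limit},
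\begin{equation}\label{two}
e_1=f(x)+O(\epsilon)+o(1),\qquad e_2=\sigma+o(1),\qquad e_3=o(1).
\end{equation}
For this type it is enough that $\min_jl_j\to\infty$.

\smallskip\noindent{\it Type III.} For $1/5\le x\le1$, take $a=i$ and the geodesic rays from $a$ to $x$ and to $-x$. The angle between them is bounded below. Let $b$ be the point on the first ray with $\rho(a,b)=(l_1+l_3-l_2)/2$. This distance is less than $l_1$, so there is a unique point $c$ on the second ray with $\rho(b,c)=l_1$. The law of cosines gives $\rho(a,c)=(l_1+l_2-l_3)/2+O(1)$. Thus we have an $l$-configuration when $\Delta(l)$ is large, and $b\to x$, $c\to-x$. We claim that, for large $\Delta(l)$,
\begin{equation}\label{three}
e_1=f(x)+o(1),\qquad e_2<1,\qquad e_3<1.
\end{equation}
The first relation follows from \eqref{limit}. Write $V_{l_1}(b,c)=\omega'$ and $V_{l_3}(b,a)=\lambda\omega$, where $|\omega|=|\omega'|=1$ and $0<\lambda\le1$. Since $\Im b\to0$, both corresponding values of $w$ tend to $\infty$. By \eqref{solve}, $\omega$ and $\omega'$ tend to $1$. Hence
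$$e_2^2=1+\lambda\big(\lambda-2\Re(\omega'\bar\omega)\big)<1.$$
The argument at $c$ is the same.

\step{3}{Constructing the triangles in dimension at least three}

We apply Lemma 4.1 to all six quantities. Three of the parameters are the side lengths $l_j'\in[l_j-1,l_j+1]$ of the model triangle, so the conditions on the side lengths hold automatically. All configurations below are $l'$-configurations, and $\Delta(l')\ge L-3$.

Suppose first that $s_j\ge1$ for every $j$. Use three configurations of type III, with parameters $x_1,x_2,x_3\in[1/5,1]$, where the $j$-th vertex plays the role of $a$ in the $j$-th configuration. Each side length is attained in one of them. By \eqref{three}, for large $L$ the $j$-th chord is less than $1\le s_j$ when $x_j=1/5$, and greater than $s_j$ when $x_j=1$. So Lemma 4.1 applies.

Otherwise we may assume that $s_2<1$. Fix $\sigma_0\in(s_2,1)$. Use a configuration of type I, one of type II with parameters $(x_1,\sigma)$, and one of type II with parameters $(x_3,0)$ in which the first and third vertices are interchanged. By \eqref{two}, the chords of the model triangle are
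$$\big(f(x_1),\ \sigma,\ f(x_3)\big)+O(\epsilon)+o(1).$$
Choose $\epsilon$ small and then $L$ large. Lemma 4.1 applies with $x_1,x_3\in[0,1]$ and $\sigma\in[0,\sigma_0]$.

In both cases $L$ depends only on the angles. This proves Theorem 4.1.

\step{4}{Constructing the triangles in dimension two}

Again assume $s_2<\sigma_0<1$. In the first coordinate take a hyperbolic triangle with $l_1=l_2=r$ and with angle $\vartheta\in[\theta_3/2,\pi]$ at the third vertex. Let $l_3$ be the length of its base. As $r\to\infty$, uniformly in $\vartheta$, we have $l_3\to\infty$ and the base angles tend to $0$. In the second coordinate take a configuration of type II. The chords of the model triangle are
$$\big(f(x),\ \sigma,\ 2\sin(\vartheta/2)\big)+O(\epsilon)+o(1).$$
For small $\epsilon$ and large $r$, Lemma 4.1 applies to the three chords with parameters $(x,\sigma,\vartheta)$. This proves Theorem 4.2. \qed

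\medskip
In infinite dimension no margin is needed. The case $l_1=l_2=l_3$ of the next statement is essentially [HS, Theorem 5.1].

\begin{proposition}
Let $\dim T(R)=\infty$, $\Delta(l)>0$ and $\theta_1,\theta_2,\theta_3\in[0,\pi]$. Then $T(R)$ contains infinitely many geodesic triangles with the same vertices, two common sides, side lengths $l_j$ and angles $\theta_j$.
\end{proposition}

\begin{proof}
By Earle--Li [EL], $T(R)$ contains an isometric copy of the unit ball of $\ell^\infty$ with its Kobayashi metric. Hence it contains $\mathbb R^9$ with the maximum norm. Let $\Gamma$ be a circle made of three edges of lengths $l_j$. We map $\Gamma$ to $\mathbb R^9$ by nine $1$-Lipschitz functions $f_j,g_j,h_j$.

Collapse $\Gamma$ onto a tripod, isometrically on each edge, and let $f_j$ be the distance in the tripod from the $j$-th tip. These functions ensure that every edge maps to a geodesic segment of the right length. Near a vertex they are even functions of the signed arclength $t$. Let $g_j$ be supported near the $j$-th vertex and equal $\sin(\theta_j/2)\sin t$ for small $|t|$. Let $h_j$ be positive inside the $j$-th edge, zero elsewhere, and $O(t^2)$ at the ends of that edge.

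The $h_j$ ensure that the sides meet only at the vertices. The chord at the $j$-th vertex is $2\sin(\theta_j/2)$. Since $|\sin t|<|t|$ for $t\neq0$, no two sides form a geodesic near their common vertex. Multiplying $h_1$ by constants in $(0,1]$ gives infinitely many triangles.
\end{proof}

\section{An obstruction}

It remains to decide whether every triple of angles occurs in dimension two. In this section we show that it does not.

\begin{theorem}
There is an $\epsilon_0>0$ such that every geodesic triangle in a two dimensional Teichm\"uller space has an angle at most $\pi-\epsilon_0$.
\end{theorem}

A one dimensional Teichm\"uller space is a hyperbolic plane. Together with \S4, we therefore obtain the following characterization.

\begin{corollary}
Let $R$ be any hyperbolic Riemann surface. Every triple in $(0,\pi)^3$ is the triple of angles of a geodesic triangle in $T(R)$ if and only if $\dim T(R)\ge3$.
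\end{corollary}

The two Teichm\"uller spaces of dimension two are isometric, so we take $R$ to be a sphere with five punctures. Every curve $\alpha$ then bounds a three-punctured disk $Y_\alpha$. The curves other than $\alpha$ which do not cross $\alpha$ are the \emph{curves in $Y_\alpha$}. Any two of them cross, and they are the vertices of a Farey graph. A curve $\delta\ne\alpha$ has a projection to this graph (see [MM]). It is $\delta$ itself if $\delta$ is a curve in $Y_\alpha$. Otherwise it is a curve in $Y_\alpha$ formed by an arc of $\delta\cap Y_\alpha$ and an arc of $\alpha$.

By a \emph{domain} $Z$ we mean either a curve $\alpha$ or a disk $Y_\alpha$, and in both cases we write $\partial Z=\alpha$. We put
$$d_\alpha(X,X')=\rho(\tau_\alpha(X)+i,\ \tau_\alpha(X')+i).$$
We let $d_{Y_\alpha}(X,X')$ be the Farey distance between the projections of shortest curves other than $\alpha$ on $X$ and on $X'$. By Bers' theorem these curves have uniformly bounded length. It is standard that a bound on $d$ gives a bound on $d_Z$, uniformly in $Z$.

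We need three known facts about a Teichm\"uller geodesic $X_t$.

\smallskip\noindent(F1) (Rafi [Ra2, Proposition 3.7]) For every $\epsilon>0$ there is a constant $C$ such that, if $\partial Z$ has hyperbolic length at least $\epsilon$ on $X_t$ for all $t\in[t_1,t_2]$, then $d_Z(X_{t_1},X_{t_2})\le C$.

\smallskip\noindent(F2) (Lenzhen--Rafi [LR, Theorem A]) There is a constant $C$ such that, for $t_1<t<t_2$, the hyperbolic length of a curve on $X_t$ is at most $C$ times the larger of its lengths on $X_{t_1}$ and $X_{t_2}$.

\smallskip\noindent(F3) (Rafi [Ra2, \S4]) Suppose that the initial differential has a flat cylinder with core $\eta$. Fix a segment which crosses the maximal such cylinder perpendicularly at time $0$. Let $\kappa(t)\in\HH$ be the ratio of its period to that of the core at time $t$, so that $\kappa$ is a unit speed geodesic in $\HH$. Then there is a real number $x$ such that, with a uniform constant $C$,
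\begin{equation}\label{twist}
|\tau_\eta(X_t)-\kappa(t)-x|\le C\big(1+\Im\tau_\eta(X_t)\big)\quad\text{for all }t.
\end{equation}
To match this with [Ra2], note that $\Im\kappa$ is the modulus of the cylinder, which is at most $\Im\tau_\eta$. Up to constants and bounded errors, $\Re\kappa$ and $\Re\tau_\eta$ are the twisting numbers of a fixed transversal relative to the flat and the hyperbolic perpendicular to $\eta$. Rafi shows that these differ by $O(1+\Im\tau_\eta)$.

\medskip\noindent{\it Proof of Theorem 5.1.}\quad Suppose that there is a sequence of triangles $A_nB_nC_n$ all of whose chords tend to $2$. We pass to subsequences freely. Points, curves and domains may depend on $n$, and we usually omit the index. A curve \emph{pinches} on a side if the minimum of its hyperbolic length on that side tends to $0$. Its extremal length then tends to $0$ at the same points.

\step{1}{The triangles are large}

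The following lemma holds in every finite dimension.

\begin{lemma}
If all sides of a triangle have length at most $D$, then the chord opposite a shortest side is at most $2-e^{-3D}/2$.
\end{lemma}

\begin{proof}
Let $a=d(B,C)$ be the shortest side length, let $b=d(A,B)$ and $c=d(A,C)$, and let the chord at $A$ be $2-\epsilon$. By \eqref{chord} there is a $\chi\in Q(A)$ of norm one with $\Re\iint u_{AB}\chi\ge1-\epsilon$ and $\Re\iint u_{AC}\chi\le-1+\epsilon$. Let $\mathcal F$ and $\mathcal G$ be its vertical and horizontal foliations. Push $\mathcal F$ forward by the Teichm\"uller map to $B$. With $k=\tanh b$, the Dirichlet principle for extremal length gives
$$\Ext_B(\mathcal F)\le\iint_A\frac{\big|1-ku_{AB}\chi/|\chi|\big|^2}{1-k^2}\,|\chi|\le e^{-2b}+\epsilon\sinh2b.$$
In the same way $\Ext_C(\mathcal G)\le e^{-2c}+\epsilon\sinh2c$. On the other hand,
$$1=\iota(\mathcal F,\mathcal G)^2\le\Ext_B(\mathcal F)\Ext_B(\mathcal G)\le e^{2a}\Ext_B(\mathcal F)\Ext_C(\mathcal G).$$
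So for $t=b$ or $t=c$ we have $e^{-2t}+\epsilon\sinh2t\ge e^{-a}\ge e^{-t}$. This gives
$$\epsilon\ge\frac{2e^{-3t}}{(1+e^{-t})(1+e^{-2t})}\ge\frac{e^{-3D}}2.\qedhere$$
\end{proof}

Consequently at least two side lengths of our triangles tend to $\infty$.

\step{2}{Three types of vertices}

Let $\phi_n$ and $\psi_n$ be the initial differentials of $AB$ and $AC$.

\begin{lemma}
Along a subsequence, the vertex $A$ is of one of the following types.

{\rm Thick type.} Modulo the modular group $A$ converges, and the unit differentials satisfy $\phi_n\to\phi$ and $\psi_n\to-\phi$.

{\rm Annular type.} There is a curve $\alpha$ with $\Im\tau_\alpha(A)\to\infty$ such that $-\langle u_{AB}\rangle_\alpha\to v$ and $-\langle u_{AC}\rangle_\alpha\to-v$, where $|v|=1$.

{\rm Pillowcase type.} We have $A=\widehat{\mathbb C}\setminus\{p_1,\dots,p_5\}$, where $p_1,p_2,p_3\in\mathbb C\setminus\{0\}$ are fixed and $p_4,p_5\to0$. The short curve around $p_4,p_5$ is denoted by $\alpha$. There is a differential $\phi$ with simple poles at $0,p_1,p_2,p_3$ such that, after scaling by positive numbers, $\phi_n/\phi\to1$ and $\psi_n/\phi\to-1$ uniformly outside every neighborhood of $0$.
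\end{lemma}

\begin{proof}
We may assume that the lengths on $A$ of zero, one or two curves tend to $0$, and that all other lengths are bounded below. In the first case we get the thick type, by Mumford compactness and continuity. In the third case we get the annular type by \eqref{norm}.

In the second case, normalize $A$ as in the pillowcase type, and put $M=\Im\tau_\alpha(A)$. Let $\chi_n$ be the positive multiple of $dz^2/\prod_{j\le4}(z-p_j)$ of norm one. It converges in $L^1$ to a differential $\chi$. The part $\sqrt M\le y\le M-\sqrt M$ of the collar shrinks to $0$, because an annulus of large modulus separates it and $p_4$ from $p_1,p_2,p_3$. By \eqref{theta}, the mass of $\Theta_\alpha/M$ tends to $1$ and concentrates at $0$. Hence $\|a\chi_n+b\Theta_\alpha/M\|=(1+o(1))(|a|+|b|)$, and so
$$H_A(\nu)=(1+o(1))\max\Big(\Big|\iint\nu\chi_n\Big|,\ |\langle\nu\rangle_\alpha|\Big).$$
Thus either we get the annular type, or $|\iint(u_{AB}-u_{AC})\chi|\to2$.

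Assume the latter. Scale $\phi_n$ so that $\phi_n=(a_nz+b_n)(z-p_5)^{-1}\chi_n$ with $|a_n|+|b_n|=1$, and let $\phi=(a+b/z)\chi$ be a limit. By dominated convergence, $|\iint\chi|\phi|/\phi|=1$. So $a+b/z$ has constant argument, which means that $b=0$. In the same way $\psi_n\to a'\chi$ with $|a'|=1$. Finally $|1/a-1/a'|=2$, so $a'=-a$.
\end{proof}

\begin{lemma}
If $A$ is of thick type, then no curve pinches on both $AB$ and $AC$, and $d(A,B)+d(A,C)-d(B,C)$ is bounded.
\end{lemma}

\begin{proof}
The vertical foliations $\mathcal F_n$ and $\mathcal G_n$ of $\phi_n$ and $\psi_n$ converge to the vertical and horizontal foliations of $\phi$. By compactness of the space of projective measured foliations, there is a $c_0>0$ such that $\iota(\delta,\mathcal F_n)+\iota(\delta,\mathcal G_n)\ge c_0$ for all curves $\delta$ and all large $n$. If $\delta$ has extremal length $E$ at time $t$ on $AB$, then $\iota(\delta,\mathcal F_n)\le e^{-t}\sqrt E$, and similarly on $AC$. This gives the first assertion.

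Put $2r=d(A,B)+d(A,C)-d(B,C)$. Let $P$ be the point of $BC$ with $d(B,P)=d(A,B)-r$ and $d(C,P)=d(A,C)-r$. Choose a curve $\delta$ with $\Ext_P(\delta)=O(1)$. Then $\Ext_B(\delta)=O(e^{2d(A,B)-2r})$, so $\iota(\delta,\mathcal F_n)=O(e^{-r})$. Likewise $\iota(\delta,\mathcal G_n)=O(e^{-r})$. Hence $r$ is bounded.
\end{proof}

\step{3}{The vertices which are not thick}

\begin{lemma}
Let $A$ be of annular or pillowcase type, with curve $\alpha$. Suppose that $d(A,B)\to\infty$ and $d(A,C)\to\infty$.

{\rm(a)} If a curve pinches on both $AB$ and $AC$, then for large $n$ it does not cross $\alpha$. In the pillowcase type it equals $\alpha$.

{\rm(b)} There is a domain $Z=Z_{AB}$ with
$$d_Z(A,B)\to\infty,\qquad d_Z(A,B)+d_Z(A,C)-d_Z(B,C)=O(1).$$
In the annular type $Z=\alpha$. In the pillowcase type $Z$ is $Y_\alpha$ or a curve in $Y_\alpha$.
\end{lemma}

\begin{proof}[Proof for the annular type]
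Let $X_t$ be the point at time $t$ on $AB$. Put $M=\Im\tau_\alpha(A)$ and
$$z_n(t)=\big(\tau_\alpha(X_t)-\Re\tau_\alpha(A)\big)/M.$$
By Lemma 3.3, $z_n(t)\to z(t)=i+iW_t(v)$ for each fixed $t$. This is a geodesic ray in $\HH$; let $\xi\in\mathbb R\cup\{\infty\}$ be its endpoint. We claim that
\begin{equation}\label{end}
z_n(t_n)\to\xi\quad\text{whenever }t_n\to\infty.
\end{equation}

Since $|v|=1$, \eqref{mono} and \eqref{fraction} show that $\phi_n=a_n(1+o(1))\,d\zeta^2$ on a band of height $(1-o(1))M$, with $|a_n|/a_n\to-v$. A primitive of $\sqrt{\phi_n/a_n}$ has derivative $1+o(1)$ on this band, and so is injective there. It follows that the maximal flat cylinder with core $\alpha$ has modulus $(1-o(1))M$, and that the rays $\kappa(t)/M$ from (F3) converge to $z(t)$. In particular $\kappa(t_n)/M\to\xi$. By \eqref{twist} there are real numbers $x_n$ with
$$|z_n(t)-\kappa(t)/M-x_n|\le C\big(1/M+\Im z_n(t)\big).$$
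Taking $t=0$ shows that $x_n$ is bounded. If $\xi=\infty$, then \eqref{end} follows at once. If $\xi$ is finite, then $\Im z(T)\to0$ as $T\to\infty$. Taking $t=T$ large and fixed shows that $x_n\to0$. By (F2), $\min(1,\Im z_n(t_n))\le C\Im z_n(T)$, so $\Im z_n(t_n)\to0$. Taking $t=t_n$ now gives \eqref{end}.

On $AC$ the same holds with the endpoint of the opposite ray. Let $P\in AB$ and $P'\in AC$ be points whose distances from $A$ tend to $\infty$. Since the two endpoints are distinct,
$$d_\alpha(A,P)\to\infty,\qquad d_\alpha(A,P)+d_\alpha(A,P')-d_\alpha(P,P')=O(1).$$
This proves (b), and also shows that $d_\alpha(P,P')\to\infty$.

For (a), suppose that $\delta$ crosses $\alpha$ and that its length tends to $0$ at $P\in AB$ and at $P'\in AC$. The length of $\alpha$ at these points tends to $\infty$, and hence so do their distances from $A$. Use $\delta$ as the reference curve for $\tau_\alpha$. If $|\Re\tau_\alpha(P)|\ge3$, then the geodesic lift of $\delta$ and its translate by $1$ pass within bounded distance of one point on the axis of $\alpha$. This contradicts the collar lemma for $\delta$. The same applies to $P'$. So $d_\alpha(P,P')$ is bounded, which is a contradiction.
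\end{proof}

\begin{proof}[Proof for the pillowcase type]
The flat sphere $(\widehat{\mathbb C},\phi)$ is the quotient of a flat torus by $\pm1$. The curves $\eta_m$ in $Y_\alpha$ correspond to the primitive vectors $\pm m$ of a lattice in $\mathbb C$, where $\eta_m$ is represented by closed $\phi$-geodesics with period $m$. For a curve $\delta$, let $h_n(\delta)$ be the infimum of $\int|\Re\sqrt{\phi_n}|$ over its representatives. This is its intersection number with the vertical foliation of $\phi_n$. Small circles about $0$ show that $h_n(\alpha)\to0$. We first prove two estimates.

The first estimate is that, uniformly in $m$,
\begin{equation}\label{lower}
h_n(\eta_m)\ge|\Re m|-o(1)|m|.
\end{equation}
Let $D(r)$ be the $\phi$-disk of radius $r$ about $0$. Fix a small $r_1$, and let $r<r_1/2$. The curve $\eta_m$ has a representative outside $D(r_1)$ of length $O(|m|)$. A flat geodesic minimizes both length and horizontal variation. So $\eta_m$ has a representative of $\phi_n$-length $O(|m|)$ whose horizontal variation is arbitrarily close to $h_n(\eta_m)$. Only $O(|m|)$ of its arcs in $D(r_1)$ reach $D(r)$. In each of these arcs, replace the part between the first and last visits to $D(r)$ by a path of $\phi$-length at most $3r$. The winding of these paths about $0$ can be chosen so that the new curve represents $\eta_m$ in $\widehat{\mathbb C}\setminus\{0,p_1,p_2,p_3\}$: forget $p_5$ and slide $p_4$ to $0$ inside $D(r)$. Since $\phi_n/\phi\to1$ outside $D(r)$, we obtain
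$$|\Re m|\le h_n(\eta_m)+(o(1)+O(r))|m|.$$
As $r$ is arbitrary, \eqref{lower} follows.

For the second estimate, suppose that $\delta$ has extremal length $E\le E_0$ at time $t$ on $AB$. Let $\eta$ be any representative of a curve crossing $\delta$. Then
\begin{equation}\label{upper}
h_n(\delta)\le C(E_0)\sqrt E\int_\eta\big(|\Re\sqrt{\phi_n}|+e^{-2t}|\Im\sqrt{\phi_n}|\big).
\end{equation}
To see this, work in the flat metric at time $t$. Let $r$ be the length of $\eta$, and let $\varrho$ be the distance from a fixed point of $\eta$. A ball of radius $s$ has area $O(s^2)$, because each of its points is joined to the center or to a singularity by a straight segment of length at most $s$. Divide the flat metric by $\max(r,\varrho)$ on $\{\varrho\le Tr\}$, and replace it by $0$ elsewhere. The new metric has area $O(1+\log T)$. So some representative of $\delta$ has new length $O(\sqrt{E(1+\log T)})$. This representative meets $\eta$, and if it left $\{\varrho\le Tr\}$ its new length would be at least $\log T$. That is impossible for a large fixed $T=T(E_0)$. Its flat length is therefore at most $C(E_0)\sqrt E\,r$. It is also at least $e^th_n(\delta)$, and \eqref{upper} follows.

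Now let $\delta\ne\alpha$, and let $\eta_m$ be its projection. Measuring intersection numbers on hyperbolic geodesic representatives gives $h_n(\eta_m)\le h_n(\delta)+h_n(\alpha)$. For any two fixed nonparallel primitive vectors $m'$ and $m''$, the curve $\delta$ crosses $\eta_{m'}$ or $\eta_{m''}$. Combining \eqref{lower} and \eqref{upper}, we get
\begin{equation}\label{slope}
|\Re m|\le o(1)|m|+C(E_0)\sqrt E\,\big(|\Re m'|+|\Re m''|+e^{-2t}(|m'|+|m''|)\big).
\end{equation}
On $AC$ the same holds with $\Im$ in place of $\Re$. If $\delta$ pinched on both sides, we would have $|m|\le o(1)|m|$. This proves (a).

For (b), suppose first that the lattice has no nonzero vertical vector. Let $m(X)$ correspond to the projection of a shortest curve other than $\alpha$ on $X$. Taking $t=0$ on both sides shows that $m(A)$ is bounded. We can choose $m'$ and $m''$ with arbitrarily small real parts, so by \eqref{slope} the direction of $m(B)$ tends to the vertical. At $C$ we have $|\Im m(C)|\le o(1)|m(C)|+O(1)$. Hence the directions of $m(C)$ do not accumulate at the vertical, since that would force $|m(C)|\to\infty$. The irrational directions form the Gromov boundary of the Farey graph. So $m(B)$ converges to a boundary point at which $m(C)$ does not accumulate. This gives (b) with $Z=Y_\alpha$.

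Suppose next that some primitive vector $m$ is vertical, and let $\eta=\eta_m$. Then $\phi_n$ has a flat cylinder with core $\eta$, whose modulus is bounded below and whose direction tends to the vertical. Also $\Im\tau_\eta(A)$ is bounded. So the rays $\kappa$ of (F3) subconverge to a ray ending at $\infty$, and \eqref{twist} gives $d_\eta(A,B)\to\infty$. By (F1), $\eta$ pinches on $AB$. By (a), it does not pinch on $AC$ along any subsequence. By (F1) again, $d_\eta(A,C)$ is bounded. This gives (b) with $Z=\eta$.
\end{proof}

\step{4}{The contradiction}

By Step 1 we may assume that the two sides at $A$ have lengths tending to $\infty$. Then $d(B,C)\to\infty$ as well. This follows from Lemma 5.3 if $A$ is thick, and otherwise from Lemma 5.4(b), which gives $d_Z(B,C)\to\infty$. So Lemma 5.3 or Lemma 5.4 applies at every vertex.

If two vertices were thick, adding the two bounds of Lemma 5.3 would bound the side between them. So some vertex, say $A$, is not thick. By Lemma 5.4(b) and (F1), the curve $\partial Z_{AB}$ pinches on both $BA$ and $BC$. By Lemma 5.3, $B$ is not thick, and in the same way $C$ is not thick.

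Let $\alpha,\beta,\gamma$ be the curves attached to $A,B,C$. For large $n$, the following statements hold for $(A,B)$ and for every other ordered pair of vertices.

\smallskip
(i) \emph{The curve $\partial Z_{AB}$ does not cross $\beta$, and it equals $\beta$ if $B$ is of pillowcase type.} This is Lemma 5.4(a) at $B$.

(ii) \emph{If $A$ and $B$ have the same type, then $\alpha\ne\beta$.} Suppose that $\alpha=\beta$. In the annular type, $Z_{AB}=Z_{BA}=\alpha$. In the pillowcase type, (i) gives $Z_{AB}=Z_{BA}=Y_\alpha$. In both cases, adding the bounds of Lemma 5.4(b) at $A$ and at $B$ shows that $d_Z(A,B)$ is bounded, which is false.
\smallskip

If all three vertices are annular, then $\alpha,\beta,\gamma$ are distinct and pairwise disjoint. There are no such curves on a sphere with five punctures.

If $A$ is of pillowcase type and $B,C$ are annular, then (i) gives $\beta=\alpha=\gamma$. This contradicts (ii).

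Finally, let $A$ and $B$ be of pillowcase type. Then $\partial Z_{BA}=\alpha\ne\beta$, so $\alpha$ is a curve in $Y_\beta$ and does not cross $\beta$. Also $\partial Z_{CA}=\alpha\ne\beta=\partial Z_{CB}$, so $C$ is not annular. By (ii), $\gamma$ differs from $\alpha$ and $\beta$. Hence $\alpha$ and $\beta$ are distinct curves in $Y_\gamma$, and so they cross. This contradiction proves Theorem 5.1. \qed

\medskip\noindent{\bf Remark 1}\quad By Lemma 5.1, the number $L$ in Theorem 4.1 must tend to $\infty$ as the three angles tend to $\pi$. So the freedom in [HS] to choose an arbitrary size for the triangle has no analogue in finite dimension.

\medskip\noindent{\bf Remark 2}\quad We have not determined the exact set of angle triples in dimension two. Theorems 4.2 and 5.1 show that the supremum of the angle sums there lies in $[7\pi/3,3\pi)$.

\end{document}
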